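\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{note}{Note}

\newcommand{\D}{\mathcal{D}}
\newcommand{\PA}{\mathcal{P}_A}
\newcommand{\Pm}{\mathcal{P}_{men}}
\newcommand{\Pw}{\mathcal{P}_{women}}

\title{Stability and Strategy-Proofness without Single-Peakedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which restrictions on preferences make stability and strategy-proofness compatible in the marriage problem? On rich and anonymous domains that are single-peaked on trees, Mandal (2025) shows that the answer is top dominance for one side of the market. We remove single-peakedness.

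Our first result characterizes all rich and anonymous domains on which deferred acceptance is strategy-proof for both sides. They fall into five families, of which top dominance is one, and on all of them the rule is weakly group strategy-proof. Our second result introduces a new stable rule and gives a sufficient condition for the existence of a stable and strategy-proof rule. The condition is also necessary when the two sides have isomorphic domains, when one side's domain is connected, or when every agent has a twin. In particular, it identifies exactly the domains that admit such a rule after every agent is duplicated. Finally, we exhibit a domain with a stable and strategy-proof rule but no stable and weakly group strategy-proof rule.
\end{abstract}

\section{Introduction}

A clearinghouse for a two-sided market would like to select stable matchings and to make truthful reporting a dominant strategy for everyone. Roth (1982) shows that it cannot do both when preferences are unrestricted. The question is then which restrictions are enough.

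Mandal (2025) answers this question for balanced marriage markets under three assumptions. The domain is \emph{anonymous}: agents on the same side share a set of admissible preferences. It is \emph{rich}: anybody can be ranked first. And all preferences are single-peaked on trees. He proves that four properties are then equivalent: top dominance for one side, existence of a stable and strategy-proof rule, existence of a stable and weakly group strategy-proof rule, and weak group strategy-proofness of one of the two deferred acceptance (DA) rules.

Top dominance is severe. It lets an agent's first choice determine the whole ranking, so it allows at most $n$ rankings of $n$ partners. We keep Mandal's model, with richness and anonymity, and show that much more is possible without single-peakedness.

\subsection{Overview of our results}

Our central restriction is \emph{cyclic separability}. It generalizes group separability, under which partners are sorted into nested binary categories and each agent may rank the two halves of every category in either order.

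Theorem \ref{thm:DA} lists all rich and anonymous domains on which a given DA rule is strategy-proof, with no further hypothesis. The list is a five-step trade-off: the freer the receiving side is, the more restricted the proposing side must be. Top dominance is the first step. The middle step requires cyclic separability of both sides, and it allows every agent in the market $2^{n-1}$ rankings. The theorem also shows that DA is strategy-proof exactly when it is weakly group strategy-proof, and that this can be tested on submarkets with four agents per side.

Theorem \ref{thm:exist} turns to arbitrary stable rules. We construct the \emph{cascade rule}, which is stable and strategy-proof whenever one side satisfies a weakening of top dominance that we call \emph{layered top dominance}. Under any one of four hypotheses, a stable and strategy-proof rule exists only if one side satisfies this condition or both sides are cyclically separable. Single-peakedness on trees is one of the four, so Theorems \ref{thm:DA} and \ref{thm:exist} contain Mandal's characterization. Corollary \ref{cor:double} gives a version for duplicated markets that needs none of the four. For the original market some hypothesis is needed, and we do not settle existence on every rich and anonymous domain (Note \ref{note:gap}).

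Proposition \ref{prop:sep} shows that, without single-peakedness, a stable and strategy-proof rule can exist although no stable rule is weakly group strategy-proof.

\subsection{Related literature}

Alcalde and Barber\`a (1994) introduce top dominance and show that it makes DA strategy-proof. Akahoshi (2014) shows that, when men's preferences are unrestricted, his no-detour condition is necessary and sufficient for a stable and strategy-proof rule, and also for a stable and group strategy-proof rule. Mandal (2023) proves that top dominance makes DA weakly group strategy-proof. He also shows that, when one side has unrestricted top pairs, DA is the only candidate for a stable and strategy-proof rule. This literature lets agents declare partners unacceptable. In our model they cannot, and the conclusions change: even against an unrestricted side, top dominance is not necessary and DA is not the only candidate.

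The closest paper is Mandal (2025). The pattern that we call a fork comes from his proof, as does the impossibility when both sides have one (Lemma \ref{lem:imp}(a)). The welfare comparison in Lemma \ref{lem:witness} is due to Gonczarowski and Friedgut (2013) and Mandal (2023).

Group separability is due to Inada (1964). The pattern that we call a knot is a known obstruction to it (Ballester and Haeringer, 2011) and a known Condorcet domain (Danilov and Koshevoy, 2013). Our proof of Proposition \ref{prop:structure} follows the method of modular decomposition (Gallai, 1967). Connected pairs of alternatives are from Aswal, Chatterji and Sen (2003).

\subsection{Organization of the paper}

Section \ref{sec:prelim} sets up the model. Section \ref{sec:domains} defines the domain restrictions, and Section \ref{sec:rules} the matching rules. Section \ref{sec:results} states the results, and Section \ref{sec:conclusion} concludes. The longer proofs are in the appendices.

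\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions and notations}

Let $\D$ be a set of strict linear orders on a finite set $X$. An order \emph{reads} $xyz$ if it ranks $x$ above $y$ above $z$, not necessarily consecutively. The set $\D$ \emph{admits} $xyz$ if one of its orders reads $xyz$. Longer strings are interpreted in the same way. Braces leave the order of their elements open, so $ab\{c,u\}$ means $abcu$ or $abuc$.

An \emph{$x$-order} is a member of $\D$ that ranks $x$ first. The set $\D$ is \textbf{\emph{rich}} if it has an $x$-order for every $x\in X$. Restrictions of a rich set to subsets of $X$ are rich.

An element $v$ \emph{separates} $s$ and $t$ if $\D$ admits $svt$ or $tvs$. For fixed $v$, not being separated by $v$ is an equivalence relation on $X\setminus\{v\}$. A \textbf{\emph{block}} is a nonempty subset of $X$ that every order in $\D$ ranks consecutively. Two elements are \textbf{\emph{twins}} if they form a block. If $\D$ is rich, any two blocks are nested or disjoint, since otherwise their common elements could never be ranked first.

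\subsection{Model}

The agents are a set $M$ of men and a set $W$ of women, with $|M|=|W|=n\ge3$. Each man has a preference in a set $\Pm$ of orders on $W$, and each woman has one in a set $\Pw$ of orders on $M$. The resulting set $\PA$ of preference profiles is an \textbf{\emph{anonymous}} domain. It is \textbf{\emph{rich}} if both $\Pm$ and $\Pw$ are rich.

A \emph{submarket} consists of some men and some women, with preferences restricted to them. Submarkets may be unbalanced. Being unmatched is then every agent's worst outcome.

\subsection{Matching rules, stability and incentives}

A \emph{matching} $\mu$ is a set of disjoint man--woman pairs, and $\mu(a)$ denotes the partner of agent $a$. It is \textbf{\emph{stable}} if no man and woman prefer each other to their outcomes under $\mu$. A \emph{matching rule} selects a matching at each profile, and it is stable if it always selects a stable matching.

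A rule is \textbf{\emph{weakly group strategy-proof}} if no nonempty coalition, possibly containing both men and women, can make all its members strictly better off by submitting admissible false reports. It is \textbf{\emph{strategy-proof}} if no single agent can do so.

\section{Cyclic separability: A hierarchical restriction on preferences}\label{sec:domains}

A \emph{cyclic partition} of $X$ is a partition into blocks $X_1,\dots,X_r$, with $r\ge2$, such that every order in $\D$ ranks them as $X_i,\dots,X_r,X_1,\dots,X_{i-1}$ for some $i$.

\begin{definition}[Cyclic separability]
The set $\D$ is \textbf{\emph{cyclically separable}} if its restriction to every subset with at least two elements has a cyclic partition. For $k\in\{1,2\}$, it is \textbf{\emph{$k$-cyclic}} if $X$ has a cyclic partition whose blocks have at most $k$ elements.
\end{definition}

Group separability is the case in which $r=2$ is always possible. For instance, place the elements at the leaves of a binary tree, and let each agent choose at every internal node which branch comes first. This gives a rich and group-separable set of $2^{|X|-1}$ orders.

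Two small patterns obstruct cyclic separability.

\begin{definition}[Forks and knots]
The set $\D$ has a \textbf{\emph{fork}} if it admits $abc$, $acb$ and $bac$ for some $a,b,c$; otherwise it is \emph{fork-free}. It has a \textbf{\emph{knot}} if four elements can be labelled so that it admits
\[
1234,\qquad 2413,\qquad 3142,\qquad 4321 .
\]
\end{definition}

\begin{proposition}\label{prop:structure}
Suppose $\D$ is rich and $|X|\ge2$.
\begin{enumerate}[(a)]
\item If $\D$ is fork-free, then either $X$ has a cyclic partition, or it has a partition into four blocks whose rankings in $\D$ are exactly the four orders of a knot. In the second case any of the blocks may be given the label $1$.
\item $\D$ is cyclically separable if and only if it has no fork and no knot.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:structure}.

A \emph{violation} is a triple $(x;y,z)$ such that $\D$ admits both $xyz$ and $xzy$. It is \emph{deep} if, for some $d$, the set $\D$ admits $xyzd$, $xzyd$ and $yxd$.

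\begin{definition}[Top dominance and two weakenings]
The set $\D$ satisfies
\begin{enumerate}[(i)]
\item \textbf{\emph{top dominance}} if it has no violation;
\item \textbf{\emph{near top dominance}} if, for every violation $(x;y,z)$, the elements $y$ and $z$ are twins, and every order that ranks $x$ above them ranks $x$ first;
\item \textbf{\emph{layered top dominance}} if it is cyclically separable and has no deep violation.
\end{enumerate}
\end{definition}

Forks and knots contain violations $(x;y,z)$ in which $y$ and $z$ are not twins. By Proposition \ref{prop:structure}, rich sets therefore satisfy
\[
\text{top dominance}\Rightarrow\text{near top dominance}\Rightarrow\text{cyclically separable}\Rightarrow\text{fork-free}.
\]
In particular, top dominance implies layered top dominance for rich sets. Also, $1$-cyclic sets are $2$-cyclic, and $2$-cyclic sets are cyclically separable.

\begin{example}\label{ex:domains}
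The set $\{xyz,\,xzy,\,yzx,\,zyx\}$ satisfies layered top dominance but not top dominance. The set $\{xyzd,\,xzyd,\,yzxd,\,zyxd,\,dyzx\}$ satisfies near top dominance, but its violation $(x;y,z)$ is deep. \hfill$\Diamond$
\end{example}

\section{Deferred acceptance and the cascade: Stable matching rules}\label{sec:rules}

In the men-proposing DA algorithm, a man who is not currently held proposes to the best woman who has not rejected him. She holds her best proposer so far and rejects the others. The algorithm stops when no further proposal is possible. Let $D^M$ denote the resulting rule, and $D^W$ its women-proposing counterpart.

\begin{remark}\label{rem:DA}
The following facts hold in every submarket, and also with the sides exchanged.
\begin{enumerate}[(i)]
\item The outcome of $D^M$ does not depend on the order of proposals. It is the best stable matching for every man and the worst for every woman (Gale and Shapley, 1962; McVitie and Wilson, 1971).
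\item All stable matchings match the same agents, including the whole of the smaller side (McVitie and Wilson, 1970).
\item Let $M^+$ be the set of men who prefer a matching $\mu'$ to the outcome of $D^M$. If $M^+\neq\emptyset$, then $\mu'$ is blocked by a pair $(m,w)$ with $m\notin M^+$ and $\mu'(w)\in M^+$ (the blocking lemma; Gale and Sotomayor, 1985).
\item If there are at least as many women as men, there is a woman whom no man prefers to his $D^M$-partner. Indeed, when proposals are made one at a time, the recipient of the last one rejects nobody.
\end{enumerate}
\end{remark}

Let $\nu$ be a stable matching and $B$ a block of agents on one side. The \emph{applicants} to $B$ are the agents who are matched into $B$ or prefer its members to their outcome under $\nu$.

\begin{lemma}\label{lem:glue}
Let $S$ be the set of applicants to $B$. Then $\nu$ restricts to a stable matching of the submarket $(B,S)$, and replacing this restriction by any stable matching of $(B,S)$ preserves stability. If $\nu$ is the outcome of $D^M$, so is its restriction.
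\end{lemma}

\begin{proof}
A pair that blocks the restriction also blocks $\nu$. By Remark \ref{rem:DA}(ii), the replacement matches the same agents. As $B$ is a block, everybody on the other side compares agents outside $B$ with their own outcome as before, and only members of $S$ prefer somebody in $B$. So no blocking pair arises. The last statement follows from Remark \ref{rem:DA}(i).
\end{proof}

Suppose $\Pw$ is cyclically separable, and fix a cyclic partition of every set of two or more men. The \textbf{\emph{cascade rule}} $\Gamma^W$ is defined recursively on balanced submarkets. If there is one man, it matches him with the one woman. Otherwise let $C_1,\dots,C_r$ be the partition of the men.

\begin{description}
\item[Step 1.] Compute the outcome of $D^W$, and let $S_j$ be the set of applicants to $C_j$. Call $C_j$ \emph{crowded} if $|S_j|>|C_j|$.
\item[Step 2.] If $C_j$ is crowded, rematch $(C_j,S_j)$ by $D^M$. Otherwise $(C_j,S_j)$ is balanced; rematch it by $\Gamma^W$.
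\end{description}

By Lemma \ref{lem:glue} and induction, $\Gamma^W$ is stable and assigns every woman to the same block as $D^W$. When $\Pm$ is cyclically separable, $\Gamma^M$ is defined symmetrically.

\section{Results: Characterizations and impossibilities}\label{sec:results}

Our first main result determines when $D^M$ is strategy-proof. Exchanging the sides gives the answer for $D^W$.

\begin{theorem}\label{thm:DA}
For every rich and anonymous domain $\PA$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\PA$ satisfies both entries of at least one row of Table \ref{tab:main}.
\item $D^M$ is weakly group strategy-proof on $\PA$.
\item $D^M$ is strategy-proof on $\PA$.
\item $D^M$ is strategy-proof on every balanced submarket with at most four agents per side.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{cll}
\hline
 & $\Pw$ & $\Pm$\\ \hline
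1 & top dominance & arbitrary\\
2 & near top dominance & fork-free\\
3 & cyclically separable & cyclically separable\\
4 & fork-free & $2$-cyclic\\
5 & arbitrary & $1$-cyclic\\ \hline
\end{tabular}
\caption{The domains on which $D^M$ is strategy-proof}\label{tab:main}
\end{table}

The proof is in Appendix \ref{app:DA}. For sufficiency, we show that a manipulation cannot move anybody from one block to another, so it survives in a smaller market. For necessity, we find one of five small manipulable profiles in every domain outside the table.

\begin{corollary}
If $\PA$ is rich and anonymous and both sides are group-separable, then both $D^M$ and $D^W$ are weakly group strategy-proof.
\end{corollary}

We now allow arbitrary stable rules. Join two elements $s,t\in X$ by an edge if one order in $\D$ ranks $s$ first and $t$ second, and another ranks $t$ first and $s$ second. The set $\D$ is \textbf{\emph{connected}} if this graph is connected. The unrestricted set is connected, and so is the set of all orders that are single-peaked on a given tree.\footnote{An order is single-peaked on a tree with node set $X$ if it declines along every path that starts at its first-ranked element.}

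\begin{theorem}\label{thm:exist}
Let $\PA$ be a rich and anonymous domain, and consider the following statements.
\begin{enumerate}[(a)]
\item Both sides are cyclically separable, or at least one side satisfies layered top dominance.
\item At least one of $D^M$, $\Gamma^W$ and $\Gamma^M$ is defined and strategy-proof on $\PA$.
\item Some stable matching rule on $\PA$ is strategy-proof.
\end{enumerate}
Then \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}. The three statements are equivalent under any one of these hypotheses:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item each of $\Pm$ and $\Pw$ is single-peaked on a tree;
\item some bijection between $W$ and $M$ carries $\Pm$ to $\Pw$;
\item at least one of $\Pm$ and $\Pw$ is connected;
\item every agent has a twin.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:exist}. Mandal (2025, Lemma A.1) shows that a rich set that is single-peaked on a tree either satisfies top dominance or has a fork. Under (H1), statement (a) therefore says that one side satisfies top dominance. Together with row 1 of Table \ref{tab:main}, this recovers his theorem.

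The cascade rule is needed already for $n=3$. Let $\Pm$ be unrestricted, and let $\Pw$ be the first set in Example \ref{ex:domains}. By Theorem \ref{thm:DA}, both DA rules are manipulable, whereas $\Gamma^W$ is strategy-proof.

Hypothesis (H4) gives statement (a) an exact meaning for every rich and anonymous domain. The \emph{duplicate} of $\PA$ replaces each agent $x$ by two copies $x^1$ and $x^2$. In each admissible order, $x$ is replaced by the consecutive pair $x^1x^2$, except that the copies of the first-ranked agent may come in either order. The exception keeps the domain rich.

\begin{corollary}\label{cor:double}
The duplicate of a rich and anonymous domain $\PA$ admits a stable and strategy-proof rule if and only if $\PA$ satisfies statement \textup{(a)} of Theorem \ref{thm:exist}.
\end{corollary}

\begin{proof}
A fork or a knot contains no twins. In a deep violation, only $y$ and $z$ can be twins. They cannot be copies of one agent, since they appear in both orders below $x$. So each side of the duplicate has a fork, a knot or a deep violation exactly when that side of $\PA$ does. Now apply Proposition \ref{prop:structure}(b), and Theorem \ref{thm:exist} under (H4).
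\end{proof}

Unlike Theorem \ref{thm:DA}, Theorem \ref{thm:exist} cannot be extended to coalitions.

\begin{proposition}\label{prop:sep}
There is a rich and anonymous domain, with $n=8$ and $\Pm$ unrestricted, on which some stable rule is strategy-proof but no stable rule is weakly group strategy-proof.
\end{proposition}

The domain is constructed in Appendix \ref{app:sep}.

\begin{note}\label{note:gap}
The implication (c)$\Rightarrow$(a) of Theorem \ref{thm:exist} is false without any hypothesis. Let $\Pw$ be the second set in Example \ref{ex:domains}, and let $\Pm$ consist of the four orders of a knot, which is a fork-free set. Then (a) fails, but $D^M$ is strategy-proof by row 2 of Table \ref{tab:main}. By Corollary \ref{cor:double}, no such exception survives duplication.
\end{note}

\section{Concluding remarks}\label{sec:conclusion}

We have determined all rich and anonymous domains on which deferred acceptance is strategy-proof. For arbitrary stable rules, we have an exact condition under each of (H1)--(H4) and for all duplicated markets. Top dominance is necessary under single-peakedness because every violation then produces a fork. Hierarchical preferences can have many violations and no fork.

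One case of the existence question remains open in general: one side is fork-free but fails layered top dominance, and the other is not cyclically separable. Note \ref{note:gap} and Lemma \ref{lem:imp} show that both answers occur there.

\appendix
\numberwithin{equation}{section}

\section{Proof of Proposition \ref{prop:structure}}\label{app:structure}

The definition of a fork gives the following property of fork-free sets:
\begin{equation}\label{eq:F}
\text{if $\D$ admits $stv$ and $tsv$, or $vst$ and $vts$, then $v$ does not separate $s$ and $t$.}
\end{equation}

\begin{proof}[Proof of part (a)]
The maximal proper blocks partition $X$. Restricting $\D$ to one representative of each, we may assume that the only blocks are $X$ and the singletons. We must show that $\D$ is $1$-cyclic or consists of the four orders of a knot.

Suppose first that every member of every triple separates the other two. By richness and \eqref{eq:F}, each triple is then ranked in exactly three ways, with distinct first elements and distinct last elements. These are rotations of one another. So all orders in $\D$ induce the same cyclic orientation on each triple, and $\D$ is $1$-cyclic.

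Suppose instead that some $a$ fails to separate two elements.

\medskip\noindent\textbf{Step 1: there is a knot.}
The equivalence class of those two elements is not a block. So it contains $b$ and $c$ that are separated by some $d\ne a$ outside the class. By \eqref{eq:F}, $bcd$ and $cbd$ are not both admitted. We may thus assume that a $b$-order reads $bdc$, and hence $bdca$. Since $a$ separates $d$ from both $b$ and $c$, \eqref{eq:F} excludes $dba$ and $cda$. Hence a $c$-order reads $cbad$, and a $d$-order reads $da\{b,c\}$.

We use \eqref{eq:F} three more times. As $c$ separates $a$ and $d$, and $dac$ is admitted, $adc$ is not. As $d$ separates $a$ and $b$, and $bad$ is admitted, $abd$ is not. So an $a$-order reads $acdb$. As $b$ separates $c$ and $d$, and $cdb$ is admitted, $dcb$ is not. So a $d$-order reads $dabc$. These four orders form a knot with $(1,2,3,4)=(b,d,c,a)$.

\medskip\noindent\textbf{Step 2: adding one element to a knot.}
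Let $K=\{1,2,3,4\}$ be any knot. By \eqref{eq:F}, the pairs $\{2,4\}$, $\{3,4\}$, $\{1,2\}$ and $\{1,3\}$ are not separated by $1$, $2$, $3$ and $4$, respectively. An order on $K$ is therefore determined by how it compares $1$ with $2$ and with $3$, so only the four knot orders occur on $K$. They have no common block of size two or three. The relabelling $1\to2\to4\to3\to1$ permutes them cyclically.

Let $e\notin K$. We claim that, in the restriction to $K\cup\{e\}$, either $\{i,e\}$ is a block for some $i\in K$ (\emph{type $i$}) or $K$ is a block (\emph{type $0$}). By symmetry, let an $e$-order read $e1234$. Consider the position of $e$ in a $1$-order.
\begin{itemize}
\item If it reads $1e234$, then $e$ has type $1$ by \eqref{eq:F}.
\item If $e$ lies between $2$ and $4$, then by \eqref{eq:F} the element $4$ separates $e$ from neither $1$ nor $2$. This is impossible, since $4$ separates $1$ and $2$.
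\item Suppose it reads $1234e$. Write $s\sim t$ if $e$ does not separate $s$ and $t$. A $4$-order reads $4321$, so by \eqref{eq:F} any two elements on the same side of $e$ in that order are equivalent. Thus $2\sim1$ or $2\sim3$, and also $3\sim2$ or $3\sim4$. The first fact forces a $2$-order to read $241e$. Then \eqref{eq:F} gives $1\sim2\sim4$, and the second fact shows that $e$ has type $0$.
\end{itemize}

\noindent\textbf{Step 3: $X=K$.}
Let $e$ have type $i\neq0$, and let $e'$ have type $t\ne i$. Replacing $i$ by $e$ gives another knot, relative to which $e'$ has some type $t'$. In the restriction to $(K\setminus\{i\})\cup\{e'\}$, type $t$ provides the block $\{t,e'\}$ or $K\setminus\{i\}$. If $t'=i$, this restriction is a knot and has no such block. If $t'\notin\{i,t\}$, it has two blocks that are neither nested nor disjoint. Hence $t'=t$, which implies that $e'$ does not separate $i$ and $e$.

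It follows that each $i\in K$, together with the elements of type $i$, forms a block, and that the union of these four blocks is a block. Since all blocks are trivial, $X=K$.
\end{proof}

\begin{proof}[Proof of part (b)]
Forks and knots have only trivial blocks, and they contain orders that are not rotations of one another. So they have no cyclic partition. The converse follows by applying part (a) to each restriction of $\D$.
\end{proof}

\section{Proof of Theorem \ref{thm:DA}}\label{app:DA}

\subsection{Three lemmas and their proofs}

In this subsection the market $(M,W)$ may be unbalanced. A \emph{witness} is a tuple $(P,P',\mu,\mu')$ with the following properties:
\begin{itemize}
\item $P$ and $P'$ are admissible profiles with the same preferences for men;
\item $\mu$ is stable at $P$, and $\mu'=D^M(P')\ne\mu$;
\item every man weakly prefers $\mu$ to $\mu'$;
\item every \emph{liar}, that is, every woman with $P_w\ne P'_w$, prefers $\mu'$ to $\mu$ under $P_w$.
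\end{itemize}

\begin{lemma}\label{lem:witness}
\begin{enumerate}[(a)]
\item If $D^M$ is not weakly group strategy-proof, there is a witness.
\item In a witness, $\mu$ and $\mu'$ match the same agents, and every woman whose partner changes prefers $\mu'$ at both profiles.
\item By changing only $P$, one can ensure that a witness has at least one liar and that every liar $w$ satisfies the following. With $x=\mu'(w)$ and $y=\mu(w)$, there is a man $z$ who prefers $w$ to $\mu(z)$ such that $P_w$ reads $xyz$ and $P'_w$ reads $xzy$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let a coalition gain by moving from $P$ to $P'$, and put $\mu=D^M(P)$ and $\mu'=D^M(P')$. Suppose some man gains, and take the pair $(m,w)$ from Remark \ref{rem:DA}(iii). Then $m$ does not gain, and $w$ loses because $\mu$ is stable. Neither belongs to the coalition, so they block $\mu'$ at $P'$, a contradiction. Hence no man gains, and we have a witness.

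(b) If $\mu(w)=m\ne\mu'(w)$, then $m$ prefers $w$ to $\mu'(m)$. By stability, $w$ prefers $\mu'(w)$ to $m$ under $P'_w$. The same holds under $P_w$, whether or not she is a liar. So women matched by $\mu$ are matched by $\mu'$, while men matched by $\mu'$ are matched by $\mu$. The two matchings have the same size, so they match the same agents.

(c) Replace $P_w$ by $P'_w$ whenever this keeps $\mu$ stable. Some liar remains, as otherwise $\mu$ would be stable at $P'$ and better for the men than $D^M(P')$. For a remaining liar $w$, some man $z$ prefers $w$ to $\mu(z)$ and is above $y$ in $P'_w$. He is below $y$ in $P_w$, since $\mu$ is stable at $P$. He also prefers $w$ to $\mu'(z)$, so he is below $x$ in $P'_w$.
\end{proof}

By part (b), a market with a witness has at least two agents on each side.

\begin{lemma}\label{lem:shrink}
Suppose there is a witness.
\begin{enumerate}[(a)]
\item If $W$ is partitioned into blocks and each matched man has both his partners in the same block, then there is a witness in a submarket whose women form one of these blocks.
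\item If $|M|\le|W|$, every cyclic partition of $W$ satisfies the hypothesis of \textup{(a)}.
\item If $|M|>|W|$ and $M$ has a cyclic partition, then a smaller submarket has a witness.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a block $B$ on which $\mu$ and $\mu'$ differ. It has the same set $S$ of applicants under both. By Lemma \ref{lem:glue}, the witness restricts to $(B,S)$.

(b) Let $u$ be a woman whom no man prefers to his $\mu'$-partner. Number the blocks cyclically so that $u$ is in the last one. Each man ranks $\mu(m)$ weakly above $\mu'(m)$, and $\mu'(m)$ weakly above $u$. So the block index of $\mu(m)$ is at most that of $\mu'(m)$. The two sums of indices are equal by Lemma \ref{lem:witness}(b), so equality holds for every man.

(c) Some man $d$ is unmatched in both matchings. Number the blocks cyclically so that $d$ is in the last one. Under $P_w$, each woman ranks $\mu'(w)$ weakly above $\mu(w)$, and $\mu(w)$ above $d$. As in (b), her two partners are in the same block. Take a block $C$ on which the matchings differ. By Lemma \ref{lem:glue}, $\mu'$ restricts to the outcome of $D^M$ for $C$ and its applicants at $P'$. Unmatched applicants receive no proposals, so deleting them does not change that outcome. Hence the witness restricts to $(C,\mu(C))$.
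\end{proof}

\begin{lemma}\label{lem:near}
If both sets of preferences are rich, $\Pw$ satisfies near top dominance, and $\Pm$ is fork-free, then there is no witness.
\end{lemma}

\begin{proof}
Take a counterexample with as few agents as possible. The hypotheses pass to submarkets, and $\Pw$ is cyclically separable. By Lemma \ref{lem:shrink}, $|M|\le|W|$ and $W$ has no cyclic partition. By Proposition \ref{prop:structure}, $W$ splits into blocks $B_1,\dots,B_4$ ranked as in a knot. By Remark \ref{rem:DA}(iv), we can label them so that no man ranks $B_1$ above the block of his $\mu'$-partner.

\medskip\noindent\textbf{Step 1: one liar and one swap.}
Near top dominance is a condition on triples: if $(x;y,z)$ is a violation, then no $yez$ and no $exy$ is admitted. We may therefore add to $\Pw$ every order all of whose triples are already admitted.

Choose the witness as in Lemma \ref{lem:witness}(c). Each liar $w$ then ranks $\mu'(w)$ first in both $P_w$ and $P'_w$. So every pair on which these orders disagree is a pair of twins, and such pairs are disjoint. We can thus move from $P$ to $P'$ by swapping one pair of twins at a time. Each intermediate order is admissible, since on each triple it agrees with $P_w$ or with $P'_w$. The matching $\mu'$ is stable throughout, because it gives the liars their first choices.

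Since $D^M(P)\ne\mu'$, some swap leads from a profile $Q$ with $D^M(Q)\neq\mu'$ to a profile $Q'$ with $D^M(Q')=\mu'$. The men weakly prefer $D^M(Q)$ to $\mu'$. The woman who swaps does not get her first choice at $Q$, as otherwise $D^M(Q)$ would be stable at $Q'$. So $(Q,Q',D^M(Q),\mu')$ is a witness.

We may therefore assume that $\mu=D^M(P)$ and that there is a single liar $w$, who swaps a single pair. With $x,y,z$ as in Lemma \ref{lem:witness}(c), that pair is $\{y,z\}$.

\medskip\noindent\textbf{Step 2: comparing two runs of DA.}

\begin{claim}\label{claim:runs}
Let $Q$ and $Q'$ be admissible profiles at which every man other than $y$ has the same preference, $y$ ranks the four blocks in the same way, and every woman has the same first choice. Suppose $D^M$ assigns some man to different blocks at $Q$ and $Q'$. Then there are a block $B_j$ and men $e,e'$ such that all of $B_j$ rejects $e$ at $Q$, and some woman in $B_j$ orders $e$ and $e'$ differently at the two profiles.
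\end{claim}

\begin{proof}[Proof of the claim]
Run the algorithm at both profiles in parallel. At each stage, let the same free man enter the next block on his list. Continue the proposals inside that block until every man present is held or one has been rejected by the whole block. As long as the same men are expelled, both runs have the same men in each block. So at some first stage a block $B_j$ expels $e$ at $Q$ and $e'\ne e$ at $Q'$.

Let $\sigma$ and $\sigma'$ be the tentative matchings of $B_j$ after this stage, at $Q$ and $Q'$ respectively. They use the same men, except that $\sigma$ omits $e$ and $\sigma'$ omits $e'$. So there is a path
\[
m_0=e,\qquad w_i=\sigma'(m_{i-1}),\qquad m_i=\sigma(w_i),\qquad m_k=e'.
\]
Woman $w_i$ prefers $m_i$ to $e$ at $Q$, and she prefers $m_{i-1}$ to $e'$ at $Q'$. In particular, $w_1$ prefers $e$ to $e'$ at $Q'$, while $w_k$ prefers $e'$ to $e$ at $Q$.

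Suppose every woman in $B_j$ orders $e$ and $e'$ in the same way at both profiles. Then for some $i<k$, the order $Q_{w_i}$ reads $m_i\,e\,e'$ and the order $Q'_{w_{i+1}}$ reads $m_i\,e'e$. This is a violation, so both women rank $m_i$ first.

Moreover, $m_i\ne y$. Otherwise $z\notin\{e,e'\}$, because $y$ and $z$ are twins. A $z$-order would then rank $y$ second and above $e$, contrary to near top dominance.

Thus $m_i$ has the same preference in both runs. He is held by $w_i$ in one and by $w_{i+1}$ in the other. In one of the runs he has therefore been rejected by a woman who ranks him first, which is impossible.
\end{proof}

\noindent\textbf{Step 3: the contradiction.}
Let $B$ be the block of $w$, and let $h=\mu(x)$. Since $h$ prefers $\mu'(h)$ to $x$, she does not rank $x$ first, so she ranks $y$ and $z$ above $x$. By stability of $\mu$, both $y$ and $z$ prefer their $\mu$-partners to $h$.

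\emph{Case 1: $\mu(z)\in B$.} The profiles $P$ and $P'$ differ only in how $w$ orders $y$ and $z$, and neither man is rejected by all of $B$ at $P$. By Claim \ref{claim:runs}, no man changes block. Lemma \ref{lem:shrink}(a) then contradicts minimality.

\emph{Case 2: $\mu(z)\notin B$.} Man $z$ ranks all of $B$ above $\mu(z)$, so $B\neq B_1$ and $h\notin B$. Each of $x,y,z$ ranks $B$ above $B_1$, and exactly two of the four knot orders do so. Now $x$ prefers $h$ to $w$, while $y$ and $z$ prefer $w$ to $h$. Hence $y$ and $z$ rank the blocks in the same way.

Obtain $\tilde P$ and $\tilde P'$ from $P$ and $P'$ by giving $y$ the preference of $z$. By Claim \ref{claim:runs}, $D^M$ assigns $x$ to the block of $h$ at $\tilde P$, and to $B$ at $\tilde P'$. But now $y$ and $z$ are twins with identical preferences. Take a stable matching at either profile. If necessary, exchange the partners of $y$ and $z$, so that the better of these two women has the twin she prefers at the other profile. The result is stable at the other profile. So $x$ has the same best stable partner at $\tilde P$ and $\tilde P'$, a contradiction.
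\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:DA}}

\begin{remark}\label{rem:restrict}
On a rich and anonymous domain, a stable and strategy-proof rule induces such a rule on every balanced submarket. To see this, pair the remaining agents, let each rank his or her designated partner first, and fix an admissible extension of every restricted order. The designated pairs belong to every stable matching. The rule induced by $D^M$ is $D^M$.
\end{remark}

\noindent\textbf{(a)$\Rightarrow$(b).} By Lemma \ref{lem:witness}(a), it suffices to exclude a witness. Row 1 follows from Lemma \ref{lem:witness}(c), and row 2 from Lemma \ref{lem:near}. In row 3, Lemma \ref{lem:shrink} turns a witness in any submarket into one in a smaller submarket, which cannot continue forever.

In rows 4 and 5, parts (a) and (b) of Lemma \ref{lem:shrink} give a witness with at most two women, or with one woman, respectively. One woman is impossible. With two women, take $w,x,y,z$ as in Lemma \ref{lem:witness}(c). The other woman has $x$ under $\mu$ and $y$ under $\mu'$, and $z$ is unmatched. So her preference reads $yxz$, and $\Pw$ has a fork, a contradiction.

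\medskip\noindent\textbf{(b)$\Rightarrow$(c)$\Rightarrow$(d).} The first implication is immediate, and the second is Remark \ref{rem:restrict}.

\medskip\noindent\textbf{(d)$\Rightarrow$(a).} In Table \ref{tab:profiles}, unspecified comparisons and preferences are arbitrary. Running the algorithm shows that the starred woman gets $y$ in each profile, and that she gets $x$ if she instead reports an order that reads $xzy$. The last column gives the accepted proposals that follow her rejection of $y$.

\begin{table}[ht]
\centering\small
\begin{tabular}{clll}
\hline
 & Men & Women & After the lie\\ \hline
I & $x{:}\ hlp;\ \ y{:}\ lhp;\ \ z{:}\ lph$ & $l^*{:}\ xyz;\ \ h{:}\ y\text{ first}$ & $y\to h,\ x\to l$\\
II & $x{:}\ hlp;\ \ y,z{:}\ lhp$ & $l^*{:}\ xyz;\ \ h{:}\ yxz$ & $y\to h,\ x\to l$\\
III & $x,y{:}\ abcu;\ \ e{:}\ caub;\ \ z{:}\ buac$ & $a{:}\ exy;\ \ b^*{:}\ xyz;\ \ c{:}\ y\text{ first}$ & $y\to c,\ e\to a,\ x\to b$\\
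IV & $e,x{:}\ abcu;\ \ y,z{:}\ caub$ & $a{:}\ yezx;\ \ b{:}\ e\text{ first};\ \ c^*{:}\ xyz$ & $y\to a,\ e\to b,\ x\to c$\\
V & $e{:}\ ab\{c,u\};\ \ x{:}\ bcu;\ \ y,z{:}\ cau$ & $a{:}\ yezx;\ \ b,c^*{:}\ exyz$ & $y\to a,\ e\to b,\ x\to c$\\ \hline
\end{tabular}
\caption{Profiles at which $D^M$ is manipulable}\label{tab:profiles}
\end{table}

Suppose no row of Table \ref{tab:main} holds. We show that one of these profiles is admissible, together with its lie.

\emph{Case 1: $\Pm$ has a fork.} Since row 1 fails, $\Pw$ has a violation. Use profile I.

\emph{Case 2: only $\Pw$ has a fork.} Since row 5 fails, Proposition \ref{prop:structure} shows that $\Pm$ has a knot or a proper block with at least two members. Either way it admits $lhp$ and $hlp$ for some women. Use profile II.

\emph{Case 3: both sides are fork-free, and $\Pm$ has a knot.} Writing $(4,3,2,1)=(a,b,c,u)$, we see that $\Pm$ admits $abcu$, $caub$ and $buac$. Since row 2 fails, $\Pw$ has a violation $(x;y,z)$ and a man $e$ such that $exy$ is admitted or $e$ separates $y$ and $z$. As $x$ does not separate $y$ and $z$, this is a fourth man. In the first event use profile III. In the second, by \eqref{eq:F} and the symmetry between $y$ and $z$, a $y$-order reads $yez$, and hence $yezx$. Use profile IV.

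\emph{Case 4: both sides are fork-free, and $\Pm$ has no knot.} Since row 3 fails, $\Pw$ has a knot. Writing $(4,3,2,1)=(e,x,y,z)$, we see that it admits $exyz$, $yezx$ and $xzey$. Since row 4 fails, some proper block of women has at least three members. Choose $a$ in this block and $u$ outside it, and name two more members so that an $a$-order reads $abcu$. Richness gives $bcu$ and $cau$. Use profile V. \qed

\section{Proof of Theorem \ref{thm:exist}}\label{app:exist}

\subsection{Lemma \ref{lem:cascade} and its proof}

\begin{lemma}\label{lem:cascade}
If $\Pw$ is rich and satisfies layered top dominance, then $\Gamma^W$ is strategy-proof, whatever $\Pm$ is.
\end{lemma}

\begin{proof}
We use induction on the size of the balanced submarket; the case of one pair is trivial. Suppose agent $a$ gains by changing the profile from $P$ to $P'$. Let $W_i$ and $W_i'$ be the sets of women assigned to $C_i$ at the two profiles, and let $S_i$ and $S_i'$ be the sets of applicants.

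Say that a woman \emph{passes} a block if she ranks it above the block of her partner. By Remark \ref{rem:DA}(iv) for $D^W$, at every profile some block is passed by nobody. Number the blocks cyclically so that nobody passes $C_r$ at $P$.

\medskip\noindent\textbf{Step 1: judged by $P$, nobody passes $C_r$ under $\Gamma^W(P')$.}
Let $N_i$ and $N'_i$ count the women who pass $C_i$ under $\Gamma^W(P)$ and $\Gamma^W(P')$, both judged by $P$. Let $s_i$ count the women whose first block at $P$ is $C_i$. With cyclic indices,
\[
N_i=N_{i-1}+s_i-|C_i|\qquad\text{and}\qquad N'_i=N'_{i-1}+s_i-|C_i| .
\]
So $N'_i-N_i$ is constant. Let $C_k$ be passed by nobody at $P'$, judged by $P'$. Only $a$ can count towards $N'_k$. If she does, she also counts towards $N_k$, because she gains. Hence $N'_k\le N_k$, and so $N'_r=0$. In both matchings, therefore, the index of each woman's block is at least the index of her true first block.

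\medskip\noindent\textbf{Step 2: earlier blocks receive the same women.}
Let $C_j$ contain $a$ or the partner of $a$ at $P$. We show by induction that $W_i=W'_i$ for all $i<j$. Suppose this holds for all indices below $i$. Every woman in $W_i\cup W_i'$ then has a true first block of index at most $i$, and she is assigned to a block of index at least $i$ in both matchings. Also, the women in $W_i$ are truthful. Hence $W_i\cup W'_i\subseteq S_i\cap S'_i$.

Both matchings therefore restrict to stable matchings of $(C_i,W_i\cup W'_i)$ at $P'$. For $\Gamma^W(P)$, this uses the fact that $a$ is either absent or unmatched there, so that her report is irrelevant. Remark \ref{rem:DA}(ii) gives $W_i=W_i'$.

\medskip\noindent\textbf{Step 3: the manipulation takes place inside $C_j$.}
If $a$ is a woman, she remains in $C_j$: earlier blocks are taken by Step 2, and later blocks are worse for her. A truthful woman belongs to $S_j$, and likewise to $S'_j$, exactly when her first block has index at most $j$ and she is not assigned to an earlier block. Thus $S_j=S'_j$. The same rule is applied to $(C_j,S_j)$ at both profiles, and $a$ manipulates it.

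If $C_j$ is not crowded, this contradicts the induction hypothesis. Suppose it is crowded, so that somebody passes it at each profile. Then no applicant ranks $C_j$ last at either profile, since she would pass every other block. So all applicants rank $C_j$ above a fixed man $d\in C_{j+1}$. The admissible orders with this property satisfy top dominance on $C_j$. Indeed, a violation $(x;y,z)$ among them would be deep, because a $y$-order reads $yxd$. By Lemma \ref{lem:witness}, $D^M$ cannot be manipulated with such orders, a contradiction.
\end{proof}

\subsection{Lemma \ref{lem:imp} and its proof}

We use two more patterns.
\begin{itemize}
\item A set has a \emph{long fork} if it admits $ab\{c,u\}$, $bcu$ and $cau$, and at least one of $au\{b,c\}$, $buc$ and $cua$.
\item A set has a \emph{wide fork} if it admits $hl\{p,q\}$, $lh\{p,q\}$ and $lp\{h,q\}$, and at least one of $lq\{h,p\}$, $lpqh$ and $hq\{l,p\}$.
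\end{itemize}
Every knot contains a long fork, with $(a,b,c,u)=(4,3,2,1)$.

\begin{lemma}\label{lem:imp}
A rich and anonymous domain has no stable and strategy-proof rule in any of the following cases.
\begin{enumerate}[(a)]
\item Both sides have a fork \textup{(Mandal, 2025)}.
\item $\Pw$ has a knot, and $\Pm$ has a long fork.
\item $\Pw$ is fork-free with a deep violation, and $\Pm$ has a wide fork.
\item $\Pw$ is fork-free with a deep violation, $\Pm$ has a knot, and every agent has a twin.
\end{enumerate}
\end{lemma}

\begin{proof}
By Remark \ref{rem:restrict}, it suffices to consider a balanced submarket. Let $\varphi$ be stable and strategy-proof on it. In each case we specify a profile $P$ and put $\mu=D^M(P)$. We repeatedly use the fact that a stable matching gives every woman her $D^M$-partner or a better one.

\medskip\noindent(a) Let $P$ be profile II of Table \ref{tab:profiles}, with $p$ ranking $y$ first. By reporting $xzy$, woman $l$ obtains $x$ in every stable matching. So $\varphi(P)$ gives her $x$, and $y$ does not get $l$. If $y$ reports $lph$, the outcome of $D^M$ is still $\mu$. Since $l$ and $h$ prefer their $\mu$-partners to $z$, every stable matching pairs $z$ with $p$. So $y$ must get $l$, and he gains.

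\medskip\noindent(b) Let $P$ be profile V, so that $\mu=\{ea,xb,yc,zu\}$. By reporting $xzey$, woman $c$ obtains $x$ in every stable matching. So $\varphi(P)$ gives her $x$ or $e$. Man $e$ gets $a$ or $b$, because $b$ ranks him first. Hence $c$ gets $x$, and stability then forces the pairs $eb$ and $ya$. Each of $e,x,y$ is thus worse off than under $\mu$.

At least one of these reports is admissible: $au\{b,c\}$ for $e$, or $buc$ for $x$, or $cua$ for $y$. The preference of $u$ in $P$ was arbitrary; let it rank the corresponding man first. After his report, the outcome of $D^M$ is still $\mu$. Since $a,b,c$ prefer their $\mu$-partners to $z$, every stable matching pairs $z$ with $u$. So he gets a woman whom he reports above $u$. Apart from his $\mu$-partner, this could only be $a$ for $x$, or $b$ for $y$, and she prefers her own $\mu$-partner to him. He therefore gets his $\mu$-partner and gains.

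\medskip
For (c) and (d), let $\Pw$ admit $xyzd$, $xzyd$ and $yxd$. By \eqref{eq:F}, $x$ does not separate $y$ and $z$, and $d$ separates no two of $x,y,z$. So a $y$-order reads $yzxd$, and a $z$-order reads $zyxd$. In the profiles below, all women rank $d$ last, and his own preference is arbitrary. He therefore has the same partner in all stable matchings.

\medskip\noindent(c) Let $P$ be
\[
x{:}\ hl\{p,q\},\quad y{:}\ lh\{p,q\},\quad z{:}\ lp\{h,q\};\qquad l{:}\ xyzd,\quad h,q{:}\ yzxd,\quad p{:}\ zyxd .
\]
Then $\mu=\{xh,yl,zp,dq\}$. By reporting $xzyd$, woman $l$ obtains $x$ in every stable matching, so $\varphi(P)$ gives her $x$. Hence neither $x$ nor $y$ gets his first choice. Now let $y$ report $lq\{h,p\}$ or $lpqh$, or let $x$ report $hq\{l,p\}$, whichever is admissible. The outcome of $D^M$ is still $\mu$, so every stable matching contains $zp$ and $dq$. The deviating man must get a woman other than $p$ whom he reports above $q$. This is his first choice, so he gains.

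\medskip\noindent(d) Let $e$ be the twin of $x$; the deep violation shows that $e\notin\{y,z,d\}$. Write the knot as $(4,3,2,1)=(a,b,c,u)$, and let $v$ be the twin of $u$. She lies outside the knot. Exchanging the names $u$ and $v$ if necessary, we can let $P$ be
\begin{gather*}
x,y{:}\ abc\{u,v\},\qquad e{:}\ ca\{u,v\}b,\qquad z{:}\ buvac;\\
a{:}\ ex\{y,z\}d,\qquad b{:}\ \{e,x\}yzd,\qquad c,v{:}\ yz\{e,x\}d,\qquad u{:}\ zy\{e,x\}d .
\end{gather*}
Then $\mu=\{xa,yb,ec,zu,dv\}$. If $b$ reports $\{e,x\}zyd$, the proposals $y\to c$, $e\to a$ and $x\to b$ follow, so she obtains $x$ or $e$ in every stable matching. Hence $\varphi(P)$ gives her $x$ or $e$. The same is true of $a$, so $y$ gets a woman below $b$. If $y$ reports $buvac$, the outcome of $D^M$ is still $\mu$, and every stable matching contains $zu$ and $dv$. So $y$ gets $b$ and gains.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:exist}}

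The implication (a)$\Rightarrow$(b) follows from row 3 of Table \ref{tab:main} and Lemma \ref{lem:cascade}. The implication (b)$\Rightarrow$(c) holds because all three rules are stable.

Suppose (a) fails. By Proposition \ref{prop:structure}, each side has a fork, has a knot, or is fork-free with a deep violation. Moreover, at least one side has a fork or a knot. Under each hypothesis we show that Lemma \ref{lem:imp} applies, possibly with the sides exchanged.

\medskip\noindent\textbf{(H1).} Neither side satisfies top dominance, so both have forks by Mandal (2025, Lemma A.1). Part (a) of the lemma applies.

\medskip\noindent\textbf{(H2).} Both sides have a fork, or both have a knot. Part (a) or part (b) applies.

\medskip\noindent\textbf{(H3).} Let $\Pm$ be connected. Two adjacent edges of its graph give a fork. If $\Pw$ has a fork, part (a) applies. Otherwise $n\ge4$, and by parts (b) and (c) it suffices to find a wide fork and a long fork in $\Pm$. Its graph contains a star or a path on four women.

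A star with centre $l$ and leaves $h,p,q$ gives a wide fork, and so does a path $p-l-h-q$.

For a long fork in a star, call the centre $b$, and name the leaves so that some order reads $cau$. In a path $1-2-3-4$, the edge between $2$ and $3$ gives an order that reads $2314$ or $2341$. Take $(a,b,c,u)=(1,2,3,4)$ in the first case and $(4,3,2,1)$ in the second. That order supplies $cau$. For both the star and the path, the edges supply the other required orders.

\medskip\noindent\textbf{(H4).} We first show that a side with a fork $stu$, $sut$, $tsu$ has both a long fork and a wide fork. The twins of $s$ and $u$ lie outside the fork. For a long fork, put $c=t$, and call $s$ and its twin $a$ and $b$, in the order in which some preference reading $stu$ ranks them. Then $abcu$, $cau$ and $buc$ are admitted. For a wide fork, put $l=s$ and $h=t$, and call $u$ and its twin $p$ and $q$, in the order in which some preference reading $sut$ ranks them. Then $lh\{p,q\}$, $hl\{p,q\}$ and $lpqh$ are admitted.

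So every side with a fork or a knot has a long fork. If each side has a fork or a knot, part (a) or part (b) applies. Otherwise one side is fork-free with a deep violation, and the other has a wide fork or a knot. Then part (c) or part (d) applies. \qed

\section{Proof of Proposition \ref{prop:sep}}\label{app:sep}

Let $M=C\cup C'$, where $C=\{1,2,3\}$ and $C'=\{4,\dots,8\}$. Put
\begin{align*}
\mathcal T&=\{123,\,231,\,321\}, & \mathcal T_+&=\mathcal T\cup\{132\},\\
\mathcal U&=\{46785,\,56784,\,67854,\,78654,\,86754\}, & \mathcal U_+&=\mathcal U\cup\{45678\}.
\end{align*}
An order belongs to $\Pw$ if it is a member of $\mathcal T$ followed by a member of $\mathcal U_+$, or a member of $\mathcal U$ followed by a member of $\mathcal T_+$. Let $\Pm$ be unrestricted. The domain is rich.

\medskip\noindent\textbf{A stable and strategy-proof rule exists.}
The blocks $M$, $C$, $C'$, $\{2,3\}$, $\{5,6,7,8\}$ and $\{6,7,8\}$ form a hierarchy. In it, $\{6,7,8\}$ splits cyclically into singletons, and every other member splits in two. So $\Pw$ is cyclically separable.

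Suppose $(x;y,z)$ and $d$ form a deep violation. By \eqref{eq:F}, $d$ separates no two of $x,y,z$. By richness, these three men then all lie in $C$ or all lie in $C'$. Both $\mathcal T$ and $\mathcal U$ satisfy top dominance, so $d$ lies in the same set, which must be $C'$. The only violations in $\mathcal U_+$ have $x=4$ and $\{y,z\}=\{5,t\}$ with $t\in\{6,7,8\}$. But then $d\in\{6,7,8\}$ separates $t$ and $5$ in a $t$-order, a contradiction. Hence $\Pw$ satisfies layered top dominance, and Lemma \ref{lem:cascade} applies.

\medskip\noindent\textbf{No stable rule is weakly group strategy-proof.}
Let $\varphi$ be stable and strategy-proof, and let $W=\{l,h,p,l',h',p',a,g\}$. In the profile $P$, the preferences begin as follows and continue in any admissible way.
\begin{center}
\begin{tabular}{cccccccc}
\hline
$1$&$2$&$3$&$4$&$5$&$6$&$7$&$8$\\
$h\,l$&$l\,h$&$l\,p$&$h'l'$&$l'p'$&$l'h'$&$a\,g$&$g\,a$\\ \hline
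$l$&$h$&$p$&$l'$&$h'$&$p'$&$a$&$g$\\
$123$&$231$&$321$&$46785$&$67854$&$78654$&$123\,86754$&$78654$\\ \hline
\end{tabular}
\end{center}
Then $D^M(P)=\{1h,2l,3p,4h',5p',6l',7a,8g\}$. We consider three individual deviations. After each, $l,h,p$ rank $C$ first and have their $D^M$-partners in $C$, so every stable matching assigns $C$ to them.
\begin{enumerate}[(i)]
\item Let man $2$ report an order beginning $l\,a$. He is not matched with $a$, who prefers him to her partner, so he gets $l$. Hence $\varphi(P)$ contains $2l$.
\item Let man $7$ report an order beginning $a\,p'$. The outcome of $D^M$ is unchanged. In a stable matching, $g$ gets $7$ or $8$, woman $a$ gets $6$, $7$ or $8$, and man $6$ gets $l'$ or $h'$. So $7$ gets $a$ or $g$. Since $p'$ ranks him first, he gets $a$. Hence $\varphi(P)$ contains $7a$.
\item Let $l'$ report $123\,45678$. Then $D^M$ gives her $4$, and so does every stable matching. Hence $\varphi(P)$ contains $4l'$.
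\end{enumerate}

Now let $l$ report $46785\,132$, let $a$ report $86754\,123$, and let man $6$ report an order beginning $a\,l'\,l$. The outcome of $D^M$ becomes
\[
\{1l,\,2h,\,3p,\,4h',\,5p',\,6l',\,7g,\,8a\}.
\]
The five women $l',h',p',a,g$ now rank $C'$ first, so every stable matching assigns $C'$ to them. Hence it gives $1$ to $l$ and $8$ to $a$. Since $l$ reports $6$ above $1$, stability requires that $6$ get $l'$.

Compared with $\varphi(P)$, woman $l$ gets $1$ instead of $2$, woman $a$ gets $8$ instead of $7$, and man $6$ gets his first choice, which he did not get before. All three are strictly better off. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Akahoshi, T. (2014). A necessary and sufficient condition for stable matching rules to be strategy-proof. \emph{Social Choice and Welfare} 43.
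\item Alcalde, J. and S. Barber\`a (1994). Top dominance and the possibility of strategy-proof stable solutions to matching problems. \emph{Economic Theory} 4.
\item Aswal, N., S. Chatterji and A. Sen (2003). Dictatorial domains. \emph{Economic Theory} 22.
\item Ballester, M. A. and G. Haeringer (2011). A characterization of the single-peaked domain. \emph{Social Choice and Welfare} 36.
\item Danilov, V. I. and G. A. Koshevoy (2013). Maximal Condorcet domains. \emph{Order} 30.
\item Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69.
\item Gale, D. and M. Sotomayor (1985). Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics} 11.
\item Gallai, T. (1967). Transitiv orientierbare Graphen. \emph{Acta Mathematica Academiae Scientiarum Hungaricae} 18.
\item Gonczarowski, Y. A. and E. Friedgut (2013). Sisterhood in the Gale--Shapley matching algorithm. \emph{Electronic Journal of Combinatorics} 20.
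\item Inada, K. (1964). A note on the simple majority decision rule. \emph{Econometrica} 32.
\item Mandal, P. (2023). Equivalence between individual and group strategy-proofness under stability. arXiv:2310.05252.
\item Mandal, P. (2025). Compatibility between stability and strategy-proofness: A single-peaked preferences investigation. arXiv:2304.11494, version of May 2025.
\item McVitie, D. G. and L. B. Wilson (1970). Stable marriage assignment for unequal sets. \emph{BIT} 10.
\item McVitie, D. G. and L. B. Wilson (1971). The stable marriage problem. \emph{Communications of the ACM} 14.
\item Roth, A. E. (1982). The economics of matching: Stability and incentives. \emph{Mathematics of Operations Research} 7.
\end{list}

\end{document}
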